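\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\usepackage[most]{tcolorbox}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\tcbset{colback=gray!5!white,colframe=gray!50!black}

\title{\textbf{The Price of a Weak Value:\\ Optimal Strong Measurements for Unknown Pre- and Post-Selected States}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
A weak value can be reconstructed from strong measurements. We determine how many copies this takes when the preselected and post-selected states are both unknown and possibly mixed. Suppose their overlap is at least $p_0$, the weak value has modulus at most $W$, and at most $k$ pairs of copies are measured together. The optimal dimension-independent number of pairs for accuracy $\epsilon$ is of order $\epsilon^{-2}(W^2/p_0+1/(kp_0^2))$ for pure states and $\epsilon^{-2}p_0^{-2}(1+W^2/k)$ for mixed states. Four fixed projective measurements attain these rates, and no adaptive protocol does better. The previous bound was $\epsilon^{-2}W^2/p_0^2$, which we improve by a factor of up to order $1/p_0$. We also find the exact asymptotic mean-square error for every pair of states. It is the larger of a forward and a reverse contribution, and we attain it with a remainder that is uniform in the dimension.
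\end{abstract}

\section{Introduction}

Weak values were introduced as the pointer shifts of weakly coupled meters on pre- and post-selected ensembles \cite{AAV}. Weak coupling later proved unnecessary \cite{Johansen,Vallone,Cohen}. Mannucci \cite{Mannucci} expressed the modulus and phase of a weak value through four strong observables: $P_\psi=\ket\psi\bra\psi$, the effective operator $B=AP_\psi A$, and the real and imaginary parts of $\mathcal C=AP_\psi$. That construction needs a classical description of $\ket\psi$. It has no error analysis, and its phase recovery is confined to pure states. The copy cost of a related readout with a known reference state is studied in \cite{Vence}.

For unknown states one can use the \textbf{cycle test} of Wagner et al.\ \cite{Wagner} or the \textbf{controlled-SWAP protocol} of Chiribella, Simonov and Zhao \cite{CSZ}. The latter covers mixed states and gives the best dimension-independent bound that we know. For $\|A\|\le1$, overlap at least $p_0$ and weak value at most $W\ge1$ in modulus, it uses $O(W^2p_0^{-2}\epsilon^{-2}\ln(1/\delta))$ pairs of copies for error $\epsilon$ and failure probability $\delta$. Both papers point out that, for pure states, weak measurement with a known post-selection scales better, as $1/p_0$. This raises our question: \textit{What is the least number of copies from which a weak value can be obtained?}

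We answer it up to universal constants for every limit $k$ on the number of pairs measured together (Theorem \ref{thm:rate}). In units of $\epsilon^{-2}\ln(1/\delta)$, the two extremes are as follows.
\begin{center}
\begin{tabular}{lccc}
 & Bound of \cite{CSZ} & Optimal, $k=1$ & Optimal, $k$ unrestricted\\ \hline
Pure states & $W^2/p_0^2$ & $1/p_0^2$ & $W^2/p_0$\\
Mixed states & $W^2/p_0^2$ & $W^2/p_0^2$ & $1/p_0^2$
\end{tabular}
\end{center}
For pure states and bounded $W$, the gain is quadratic in $1/p_0$. Over all pairs with overlap at least $p_0$, the cost falls from $p_0^{-3}$ to $p_0^{-2}$. We then find the exact leading constant of the error at each pair of states (Theorem \ref{thm:exact}).

Our observables are quantum U-statistics \cite{GB}. Such averages of swaps have been used for state certification \cite{BOW} and virtual distillation \cite{Huggins}, and they are efficient for one real polynomial functional \cite{DWC}. For the overlap of two pure states, Fanizza et al.\ \cite{Fanizza} found the analogous quadratic gain over the swap test and considered measurements in blocks. A weak value is a complex ratio whose two parts are in general incompatible, so those results do not give its optimal cost. Our exact constant is the Holevo bound \cite{Holevo} of the problem. That bound is known to be asymptotically attainable in a fixed dimension under regularity assumptions \cite{KG,YFG}. Here we evaluate it in closed form and attain it uniformly over all dimensions and ranks.

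Section \ref{sec:wv} fixes the model and Section \ref{sec:obs} constructs the observables. Sections \ref{sec:rate} and \ref{sec:exact} contain the two theorems. Applications and open questions follow, and two technical arguments are in the appendices.

\section{The Weak Value and Its Cost}\label{sec:wv}

Let $A$ be a known Hermitian operator on $\mathbb C^d$ with $\|A\|\le1$. For a preselected state $\rho$ and a post-selected state $\sigma$, put
\[
p=\Tr(\sigma\rho),\qquad t=\Tr(\sigma A\rho),\qquad b=\Tr(\sigma A\rho A).
\]
When $p>0$, the weak value is $w=t/p$ \cite{Vaidman,CSZ}. For pure states $\rho=P_\psi$, $\sigma=P_\phi$, it equals $\bra\phi A\ket\psi/\ev{\phi|\psi}$. In that case the modulus identity of \cite{Mannucci} (see also the double weak value of \cite{CSZ}) reads
\begin{equation}\label{eq:mod}
b=|w|^2p=w\,\bar t .
\end{equation}
For all states, Cauchy--Schwarz gives $|t|\le\|\rho^{1/2}\|_2\|\rho^{1/2}\sigma\|_2\le\sqrt p$. Hence $|w|\le p^{-1/2}$.

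A \textbf{pair} is one copy of $\rho\otimes\sigma$. A \textbf{$k$-pair protocol} proceeds in rounds. Each round applies an arbitrary POVM to at most $k$ fresh pairs and keeps only the classical outcome. The POVM and the number of pairs may depend on all earlier outcomes. The same kind of restriction has been studied for tomography \cite{NZ}. We allow $k=\infty$. We write outcomes as discrete; for general outcomes, replace probabilities by densities.

Let $N_{\rm mixed}$ be the least $n$ with the following property. For every $d$ and $A$, some $k$-pair protocol using $n$ pairs returns $\hat w$ with $\Pr(|\hat w-w|>\epsilon)\le\delta$ whenever $p\ge p_0$ and $|w|\le W$. Define $N_{\rm pure}$ in the same way, with both states promised to be pure.

\section{Collective Effective Observables}\label{sec:obs}

\subsection{Removing the Dependence on the State}

An operator $h$ on one pair has two partial averages,
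\[
h_1=\Tr_2[h(I\otimes\sigma)],\qquad h_2=\Tr_1[h(\rho\otimes I)].
\]
Let $S$ be the swap. The identity $\Tr[S(M\otimes M')]=\Tr(MM')$ gives
\begin{center}
\begin{tabular}{cccc}
$h$ & $\ev h$ & $h_1$ & $h_2$\\ \hline
$S$ & $p$ & $\sigma$ & $\rho$\\
$S(A\otimes I)$ & $t$ & $\sigma A$ & $A\rho$\\
$S(A\otimes A)$ & $b$ & $A\sigma A$ & $A\rho A$
\end{tabular}
\end{center}
For $\rho=P_\psi$, the last column lists $P_\psi$, $\mathcal C$ and $B$. The state-conditioned operators of \cite{Mannucci} are thus partial averages of operators that involve neither state. On $\ell$ pairs we use
\[
h^{(\ell)}=\frac1{\ell^2}\sum_{i,j=1}^{\ell}h_{ij},
\]
where $h_{ij}$ acts on the $i$th copy of $\rho$ and the $j$th copy of $\sigma$. Its mean is $\ev h$.

\subsection{Forward and Reverse Fluctuations}

Define
\[
F_h=\Tr(\rho h_1^\dagger h_1)+\Tr(\sigma h_2^\dagger h_2),\qquad
R_h=\Tr(\rho h_1h_1^\dagger)+\Tr(\sigma h_2h_2^\dagger).
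\]
The next lemma is the usual second-moment calculation for U-statistics, with the operator order retained.

\begin{lemma}\label{lem:var}
Write $T=h^{(\ell)}=T_1+iT_2$ with $T_1,T_2$ Hermitian. Then
\begin{equation}\label{eq:second}
\ev{T^\dagger T}=\frac{(\ell-1)^2}{\ell^2}|\ev h|^2+\frac{\ell-1}{\ell^2}F_h+\frac{\ev{h^\dagger h}}{\ell^2}.
\end{equation}
The same formula holds for $\ev{TT^\dagger}$, with $R_h$ and $\ev{hh^\dagger}$. Consequently
\begin{equation}\label{eq:var}
\Var T_1+\Var T_2\le\frac{F_h+R_h}{2\ell}+\frac{\|h\|^2}{\ell^2}.
\end{equation}
\end{lemma}

\begin{proof}
Expand $T^\dagger T$ into the terms $h_{ij}^\dagger h_{i'j'}$. The $\ell^2(\ell-1)^2$ terms with no common system each have mean $|\ev h|^2$. The $\ell^2(\ell-1)$ terms with $i=i'$, $j\ne j'$ each have mean $\Tr(\rho h_1^\dagger h_1)$. Equally many have $i\ne i'$, $j=j'$ and mean $\Tr(\sigma h_2^\dagger h_2)$. The remaining $\ell^2$ terms have mean $\ev{h^\dagger h}$. Replacing $h$ by $h^\dagger$ gives the second formula. Finally, $T_1^2+T_2^2=\frac12(T^\dagger T+TT^\dagger)$.
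\end{proof}

\subsection{Analysis of the Fluctuations}

Let $V=(F_h+R_h)/2$. For $h=S$ we have $V\le2p$, because $\rho^2\le\rho$ and $\sigma^2\le\sigma$. For $h=S(A\otimes A)$ we have $V\le2b$, because $h_1$ and $h_2$ lie between $0$ and $I$. For $h=S(A\otimes I)$ there are two cases.

\textbf{Case 1: Pure states.} For any operator $K$, the choice $h=S(K\otimes I)$ gives
\begin{equation}\label{eq:pureFR}
F_h=|\bra\phi K\ket\psi|^2+p\|K\psi\|^2,\qquad
R_h=|\bra\phi K\ket\psi|^2+p\|K^\dagger\phi\|^2 .
\end{equation}
With $K=A$, this yields $V\le(|w|^2+1)p$.

\textbf{Case 2: Mixed states.} We have $V\le2$. Now $F_h$ contains the term $\Tr(\sigma^2A\rho A)$, which can be of order one even when $p$ and $t$ are small. This term makes mixed states more expensive.

\section{Optimal Recovery of Modulus and Phase}\label{sec:rate}

\begin{tcolorbox}[title=The Copy Complexity of a Weak Value]
\begin{theorem}\label{thm:rate}
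Let $0<p_0\le\frac1{64}$, $1\le W\le p_0^{-1/2}$, $0<\epsilon\le\frac1{100}$, $0<\delta\le\frac13$ and $1\le k\le\infty$. With universal implied constants,
\begin{align*}
N_{\rm pure}&=\Theta\!\left(\Big(\frac{W^2}{p_0}+\frac1{kp_0^2}\Big)\frac{\ln(1/\delta)}{\epsilon^2}\right),\\
N_{\rm mixed}&=\Theta\!\left(\Big(\frac1{p_0^2}+\frac{W^2}{kp_0^2}\Big)\frac{\ln(1/\delta)}{\epsilon^2}\right).
\end{align*}
The upper bounds are attained nonadaptively by projective measurements of at most four observables, which do not depend on the states.
\end{theorem}
\end{tcolorbox}

\subsection{The Protocol}

Set $\ell=\min(k,\lceil1/p_0\rceil)$.
\begin{enumerate}
\item \textbf{Form the observables (Classical Step).} Take $S^{(\ell)}$, the real and imaginary parts of $[S(A\otimes I)]^{(\ell)}$, and, for pure states, $[S(A\otimes A)]^{(\ell)}$.
\item \textbf{Measure (Experimental Step).} Measure each observable projectively on its own $m$ blocks of $\ell$ pairs, and average the outcomes.
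\item \textbf{Repeat (Experimental Step).} Perform Step 2 a total of $O(\ln(1/\delta))$ times. The medians of the averages give $\hat p$, $\hat t$ and $\hat b$.
\item \textbf{Take a ratio (Classical Step).} For mixed states, return $\hat t/\hat p$. For pure states, return $\hat t/\hat p$ if $|\hat t|\le\hat p$, and $\hat b/\overline{\hat t}$ otherwise.
\end{enumerate}

By \eqref{eq:var}, each average has variance at most $(V+p_0+1/k)/(m\ell)$. Chebyshev's inequality and the usual bound for medians show that a quantity is estimated within $e$, with failure probability at most $\delta/4$, once
\begin{equation}\label{eq:budget}
m\ell\ge C\,(V+p_0+1/k)/e^2 .
\end{equation}
Here and below, $C$ and $c$ denote positive universal constants. Rounding $m$ up costs at most $\ell\le2/p_0$ pairs per average, which does not affect the rates.

\textbf{Mixed states.} Require $|\hat t-t|\le p\epsilon/4$ and $|\hat p-p|\le p\epsilon/(4W)$. Then
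\begin{equation}\label{eq:ratio}
\Big|\frac{\hat t}{\hat p}-w\Big|\le\frac{|\hat t-t|+|w|\,|\hat p-p|}{\hat p}<\epsilon .
\end{equation}
Use \eqref{eq:budget} with $V\le2$ for $t$ and $V\le2p$ for $p$. Since $p\ge p_0$ and $W^2/p_0\le1/p_0^2$, it suffices to take $m\ell=O(\epsilon^{-2}p_0^{-2}(1+W^2/k))$.

\textbf{Pure states.} All three operators have $V\le2W^2p$. So $m\ell=O(\epsilon^{-2}(W^2/p_0+1/(kp_0^2)))$ suffices to estimate $p$, $t$ and $b$ within $e=p\epsilon/8$.

If $|\hat t|\le\hat p$, then $|t|\le p+2e$, so $|w|\le5/4$. The first inequality in \eqref{eq:ratio} bounds the error by $\frac94e/(p-e)<\epsilon$.

If $|\hat t|>\hat p$, then $|t|\ge p-2e$, so $|w|\ge3/4$. By \eqref{eq:mod},
\[
\Big|\hat b/\overline{\hat t}-w\Big|\le\frac{(1+|w|)e}{|w|p-e}\le\frac{1+|w|}{8|w|-1}\,\epsilon<\epsilon .
\]
This proves both upper bounds. The effective operator $B$ has a statistical role here: it lets us divide by $\bar t$ when $|t|$ exceeds $p$. This is the source of the gain of $W^2$ over \cite{CSZ} at $k=1$.

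\subsection{Lower Bounds for Arbitrary Measurements}

An estimator of accuracy $\epsilon$ distinguishes two admissible pairs whose weak values differ by more than $2\epsilon$. Suppose the two pairs have root fidelity $f$. Multiplicativity and monotonicity of fidelity give $f^n\le2\sqrt{\delta(1-\delta)}$, and hence
\begin{equation}\label{eq:fid}
n\ge c\,\ln(1/\delta)/\ln(1/f).
\end{equation}
Put $s=2\sqrt{p_0}\le\frac14$, $a=Ws/4\le\frac12$ and $A_0=\ket0\bra1+\ket1\bra0$.

\textbf{The term $W^2/p_0$.} On a qutrit, take $A=A_0$, $\ket\phi=\ket0$ and
\[
\ket{\psi_r}=r\ket0+a\ket1+\sqrt{1-r^2-a^2}\,\ket2 .
\]
Then $p=r^2$ and $w=a/r$. Compare $r=s$ with $r=(1+\eta)s$, where $\eta=60\epsilon/W\le1$. Both pairs are admissible, and their weak values differ by at least $W\eta/8>2\epsilon$. For $r\le\frac12$, the last amplitude has derivative at most one in modulus. The two vectors are therefore at squared distance at most $2s^2\eta^2$, and $f\ge1-s^2\eta^2$. Now \eqref{eq:fid} gives $n\ge cW^2\ln(1/\delta)/(p_0\epsilon^2)$.

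\textbf{The term $1/p_0^2$ for mixed states.} On a qubit, take $A=A_0$, $\sigma=\ket0\bra0$ and $\rho={\rm diag}(p_0,1-p_0)$, so that $w=0$. Compare $\rho$ with $U\rho U^\dagger$, where $U$ is the real rotation through the acute angle $\vartheta$ with $\sin\vartheta=4p_0\epsilon$. The rotated state has
\[
p=p_0+(1-2p_0)\sin^2\vartheta,\qquad |t|=(1-2p_0)\sin\vartheta\cos\vartheta ,
\]
so $3\epsilon<|w|\le4\epsilon$. Uhlmann's theorem gives $f\ge\Tr(\rho U)=\cos\vartheta$. Thus $n\ge c\ln(1/\delta)/(p_0\epsilon)^2$.

\subsection{Lower Bounds for Measurements of Limited Size}

If $ks^2>1$, then $1/k<4p_0$, and the $k$-dependent terms of Theorem \ref{thm:rate} are at most four times the terms just established. For $ks^2\le1$ we use the following lemma, proved in Appendix \ref{app:memory}.

\begin{lemma}\label{lem:memory}
Let $0<s\le\frac14$, $ks^2\le1$, $0<\eta\le1$ and $0<\delta\le\frac13$. For even $d$, let $J$ be either $I$ or ${\rm diag}(I_{d/2},-I_{d/2})$. For $\theta\in\{0,1\}$ put $\Gamma_\theta=s(I+\theta\eta J)$. Draw independent standard complex Gaussian vectors $x,x_0\in\mathbb C^d$, and set
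\[
y=\Gamma_\theta x+\sqrt{I-\Gamma_\theta^2}\,x_0,\qquad \ket\alpha=x/\|x\|,\qquad\ket\beta=y/\|y\|.
\]
Fix $n$. Suppose that, as $d\to\infty$, there are $k$-pair protocols that identify $\theta$ from $n$ copies of $\ket\alpha\otimes\ket\beta$, with error at most $\delta+o(1)$ under each hypothesis. Then
\[
n\ge c\,\frac{\ln(1/\delta)}{ks^4\eta^2}.
\]
\end{lemma}

The limits below hold in probability as $d\to\infty$, by the law of large numbers.

\textbf{Pure states.} Take $A=J={\rm diag}(I,-I)$, $\eta=3\epsilon$ and $(\psi,\phi)=(\alpha,\beta)$. Then $p\to s^2=4p_0$ and $w\to3\epsilon\theta$. The pair is admissible with probability tending to one, so an estimator of $w$ identifies $\theta$. The lemma gives $n\ge c\ln(1/\delta)/(kp_0^2\epsilon^2)$.

\textbf{Mixed states.} Take $J=I$ and $\eta=60\epsilon/W$. On $\mathbb C^3\oplus\mathbb C^d$ set
\[
A=A_0\oplus0,\qquad\rho=\tfrac12(P_{\psi_s}\oplus P_\alpha),\qquad\sigma=\tfrac12(\ket0\bra0\oplus P_\beta).
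\]
A fixed channel makes one copy of $\rho\otimes\sigma$ from one copy of $\ket\alpha\otimes\ket\beta$. Moreover
\[
p=\frac{s^2+|\ev{\beta|\alpha}|^2}4\ge p_0,\qquad
w=\frac{as}{s^2+|\ev{\beta|\alpha}|^2}\longrightarrow\frac{W/4}{1+(1+\theta\eta)^2}.
\]
The pair is always admissible, and the two limits differ by at least $W\eta/20=3\epsilon$. The lemma gives $n\ge cW^2\ln(1/\delta)/(kp_0^2\epsilon^2)$. This completes the proof of Theorem \ref{thm:rate}. \qed

\section{The Exact Precision Limit}\label{sec:exact}

We now allow arbitrary joint measurements and ask for the leading constant at each pair of states. Put $K=A-wI$. Let $F$ and $R$ be the values of $F_h$ and $R_h$ for $h=S(K\otimes I)$:
\begin{align*}
F&=\Tr(\sigma^2K\rho K^\dagger)+\Tr(\rho\sigma\rho\,K^\dagger K),\\
R&=\Tr(\rho^2K^\dagger\sigma K)+\Tr(\sigma\rho\sigma\,KK^\dagger).
\end{align*}
The operator $K\rho K^\dagger$ is the effective operator $A\rho A$, with $A$ centered at its weak value. Exchanging $\rho$ and $\sigma$ conjugates $w$ and exchanges $F$ and $R$.

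\begin{tcolorbox}[title=The Larger of the Forward and Reverse Noise]
\begin{theorem}\label{thm:exact}
Let $H=\max(F,R)/p^2$.

(i) For each $p_0>0$ there is a protocol on $n$ pairs, depending only on $A$, $p_0$ and $n$, such that
\[
\E|\hat w-w|^2\le\frac Hn+\frac{C(p_0)}{n^{5/4}}
\]
for all states with $p\ge p_0$. The constant $C(p_0)$ does not depend on the dimension or on $A$.

(ii) For every pair with $p>0$ and every sequence of protocols on $n$ pairs,
\[
\lim_{r\to0}\ \liminf_{n\to\infty}\ n\sup\E|\hat w-w(\rho',\sigma')|^2\ge H .
\]
The supremum is over states $\rho',\sigma'$ within trace distance $r$ of $\rho,\sigma$ and of the same ranks. No unbiasedness is assumed.
\end{theorem}
\end{tcolorbox}

\subsection{Attaining the Limit}

The protocol is an Arthurs--Kelly-type joint measurement \cite{AK}, tuned by a small pilot experiment. Let $m=\lceil n^{3/4}\rceil$, $\ell=n-m$ and $\gamma=n^{-1/4}$.
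\begin{enumerate}
\item \textbf{Pilot (Experimental Step).} From $m$ pairs, obtain estimates $\tilde p$, $\tilde w$ and $\tilde g\ge0$ of $p$, $w$ and $g=|F-R|/2$.
\item \textbf{Center (Classical Step).} On the other $\ell$ pairs, form
\[
T=T_1+iT_2=[S((A-\tilde wI)\otimes I)]^{(\ell)}.
\]
\item \textbf{Measure (Experimental Step).} Measure $T_1$ with a Gaussian pointer of variance $\nu=(\tilde g+\gamma)/(2n)$, obtaining $\xi_1$. Then measure $T_2$ projectively on the same systems, obtaining $\xi_2$.
\item \textbf{Correct (Classical Step).} Return $\hat w=\tilde w+(\xi_1+i\xi_2)/\tilde p$.
\end{enumerate}
To leading order, the intrinsic variance is $(F+R)/(2n)$. The pointer noise and its back-action together add $|F-R|/(2n)$, and the sum is $\max(F,R)/n$. Appendix \ref{app:upper} proves this with the stated remainder.

The pointer can be replaced by projective measurements on the copies alone. Project $\hat w$ onto the disc of radius $p_0^{-1/2}$ and round it to a grid of mesh $1/n$. The protocol is then a POVM with $O(n^2)$ outcomes. Measure $O(\log n)$ spare copies in a fixed basis. They become a known pure ancilla, large enough for a projective Naimark dilation of that POVM. These changes are absorbed in the remainder.

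\subsection{Proof That the Limit Cannot Be Passed}

We combine the right logarithmic derivative \cite{YL} with the van Trees argument \cite{GL}. Put $X=\sigma K$ and $Y=K\rho$. Then $\Tr(\rho X)=\Tr(\sigma Y)=0$, and differentiation of $w=t/p$ gives
\begin{equation}\label{eq:dw}
dw=\big[\Tr(X\,d\rho)+\Tr(Y\,d\sigma)\big]/p .
\end{equation}
For small $z\in\mathbb C$, consider the normalized states
\begin{equation}\label{eq:family}
\rho_z\propto e^{zX^\dagger}\rho\,e^{\bar zX},\qquad\sigma_z\propto e^{zY^\dagger}\sigma\,e^{\bar zY}.
\end{equation}
They have the same ranks as $\rho$ and $\sigma$. Write $w_z$ for their weak value and $\partial$ for the Wirtinger derivative in $z$. By \eqref{eq:dw}, $\partial w_z=R/p$ at $z=0$.

The state $\omega_z=(\rho_z\otimes\sigma_z)^{\otimes n}$ satisfies $\partial\omega_z=L_z\omega_z$. Here $L_z$ is the sum of $X^\dagger$ over the copies of $\rho_z$ and of $Y^\dagger$ over the copies of $\sigma_z$, each centered at its mean. Thus $\ev{L_z^\dagger L_z}=n\mathcal I(z)$, where $\mathcal I$ is continuous and $\mathcal I(0)=R$.

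For any POVM $\{M_\tau\}$, let $P_z(\tau)=\Tr(M_\tau\omega_z)$. Cauchy--Schwarz gives
\[
|\partial P_z(\tau)|^2\le P_z(\tau)\Tr(M_\tau L_z\omega_zL_z^\dagger),
\qquad\text{so}\qquad
\sum_\tau\frac{|\partial P_z(\tau)|^2}{P_z(\tau)}\le n\mathcal I(z).
\]
Let $\lambda$ be a probability density that is the square of a smooth function supported near $z=0$. Integration by parts yields
\[
\sum_\tau\int(\hat w(\tau)-w_z)\,\partial\big(\lambda P_z(\tau)\big)\,d^2z=\int\lambda\,\partial w_z\,d^2z .
\]
Apply Cauchy--Schwarz once more, using $\sum_\tau\partial P_z(\tau)=0$:
\[
\int\lambda\,\E_z|\hat w-w_z|^2\ \ge\
\frac{|\int\lambda\,\partial w_z|^2}{n\int\lambda\mathcal I+\int|\partial\lambda|^2/\lambda}.
\]
Multiply by $n$, let $n\to\infty$, and shrink the support of $\lambda$. For $R>0$ the right side tends to $R/p^2$, and for $R=0$ that bound is trivial. Exchanging $\rho$ with $\sigma$ and conjugating the estimate gives $F/p^2$. This proves (ii). \qed

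\section{Applications}

For pure states, $\bra\phi K\ket\psi=0$, so \eqref{eq:pureFR} gives
\[
\frac F{p^2}=\frac{\|(A-w)\psi\|^2}p,\qquad\frac R{p^2}=\frac{\|(A-\bar w)\phi\|^2}p .
\]
The bounds in this section concern pure states and are meant in the sense of Theorem \ref{thm:exact}(ii).

\subsection{Comparison with Weak Measurements}

Since $Y^\dagger\ket\phi=0$, the family \eqref{eq:family} leaves $\ket\phi$ fixed. The lower bound $R/p^2$ therefore holds even for an experimenter who knows $\ket\phi$. It covers weak measurement followed by post-selection, with any meter and any coupling strength. Likewise, $F/p^2$ bounds every protocol that knows $\ket\psi$ and measures copies of $\ket\phi$, including that of \cite{Mannucci}.

\begin{tcolorbox}[title=When Knowing a State Does Not Help]
If $R\ge F$, our protocol, which knows neither state, is asymptotically at least as precise per copy of $\ket\psi$ as every weak-measurement scheme with known post-selection. If $F\ge R$, it is at least as precise per copy of $\ket\phi$ as every scheme with known preselection.
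\end{tcolorbox}

\subsection{Measuring the Two Ensembles Separately}

Suppose the two ensembles are held in laboratories that communicate only classically. Then the error constant is at least $(F+R)/p^2$.

To prove this, note that such a POVM remains a POVM after transposition of the second laboratory's systems. We may therefore regard it as acting on copies of $\rho\otimes\sigma^{\sf T}$. Keep $\rho_z$ from \eqref{eq:family}, but take $\sigma_z\propto e^{\bar zY}\sigma e^{zY^\dagger}$. Its transpose is proportional to $e^{z\bar Y}\sigma^{\sf T}e^{\bar zY^{\sf T}}$, which has the form used in the proof above. At $z=0$,
\[
p\,\partial w_z=\mathcal I(0)=\Tr(\rho XX^\dagger)+\Tr(\sigma Y^\dagger Y)=R+F,
\]
and the same argument gives the claim.

Joint measurement thus replaces a sum by a maximum. The weak value is holomorphic in $\ket\psi$ and antiholomorphic in $\ket\phi$, so the two ensembles contribute to $\ev{[T^\dagger,T]}$ with opposite signs. This mechanism is familiar from antiparallel spins \cite{GP} and phase-conjugate modes \cite{CI}.

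For the example of \cite{Mannucci}, take $A=Z$, $\ket\psi=\ket+$ and $\ket\phi=\cos\frac\pi6\ket0+\sin\frac\pi6\ket1$. Then $w=2-\sqrt3$, $p=1/(4w)$, $F/p^2=16w^2$ and $R/p^2=12w^2$. The optimal constant is $16w^2\approx1.15$, and knowing $\ket\psi$ would not lower it. Separate measurements of the two unknown states give at least $28w^2\approx2.01$.

\section{Future Directions}

We have counted copies, and the gate cost of the collective measurements remains to be optimized. The $k$-dependent lower bounds use large dimension. In a fixed small dimension, adaptive protocols can learn the states, and the crossover between the two regimes is open. We have also not optimized the remainder in Theorem \ref{thm:exact}(i).

Within the dimension-independent setting, Theorem \ref{thm:rate} fixes the cost of a weak value for every measurement size, and Theorem \ref{thm:exact} fixes the leading error for every pair of states.

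\appendix
\section{Proof of Lemma \ref{lem:memory}}\label{app:memory}

All limits are taken as $d\to\infty$ with $n$ fixed, and they are uniform over protocols. We may assume that exactly $n$ pairs are used. A random choice counts as a round with no pairs. Define
\[
\Omega_{\theta,\ell}=\E_\theta\big[(xx^\dagger)^{\otimes\ell}\otimes(yy^\dagger)^{\otimes\ell}\big],\qquad
\omega_{\theta,\ell}=\Omega_{\theta,\ell}/\Tr\Omega_{\theta,\ell}.
\]
Both $\|x\|^2/d$ and $\|y\|^2/d$ tend to one in every $L^q$, $q<\infty$. Hence $\Tr\Omega_{\theta,\ell}=d^{2\ell}(1+o(1))$.

\textbf{Step 1: The states may be redrawn in every round.} This step adapts the one-sided likelihood comparison used for purity testing in \cite{CCHL,CGY}. We need Bombieri's inequality \cite{BBEM} in its Gaussian form: homogeneous polynomials $f_1,f_2$ in independent standard complex Gaussians satisfy
\[
\E|f_1f_2|^2\ge\E|f_1|^2\,\E|f_2|^2 .
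\]
A transcript $\tau$ determines the sizes $\ell_j$ and the POVM elements $M_j$ of its rounds. Put
\[
Q_\tau=\prod_j\Tr\big[M_j\,(xx^\dagger)^{\otimes\ell_j}\otimes(yy^\dagger)^{\otimes\ell_j}\big].
\]
Then $\sum_\tau Q_\tau=(\|x\|\|y\|)^{2n}$, and the transcript has law $P_\theta(\tau)=\E_\theta[Q_\tau/(\|x\|\|y\|)^{2n}]$. Therefore
\[
\sum_\tau\big|P_\theta(\tau)-d^{-2n}\E_\theta Q_\tau\big|\le\E_\theta\big|1-(\|x\|\|y\|/d)^{2n}\big|=o(1).
\]
Each factor of $Q_\tau$ is a sum of squared moduli of homogeneous polynomials in $(x,x_0)$. Repeated use of Bombieri's inequality gives
\[
d^{-2n}\E_\theta Q_\tau\ge(1-o(1))\tilde P_\theta(\tau),\qquad
\tilde P_\theta(\tau)=\prod_j\Tr(M_j\omega_{\theta,\ell_j}).
\]
Here $\tilde P_\theta$ is the transcript law when each round receives an independent copy of $\omega_{\theta,\ell_j}$. Both $P_\theta$ and $\tilde P_\theta$ are probability distributions, so their total variation distance is $o(1)$.

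\textbf{Step 2: A lower bound on the null state.} Fix $1\le\ell\le k$ and drop it from the notation. Let $\Pi$ be the tensor product of the two projectors onto the symmetric subspace of $\ell$ systems. Both $\omega_\theta$ are supported on $\Pi$.

For $\theta=0$ we have $y=sx+\sqrt{1-s^2}\,x_0$. Averaging $(yy^\dagger)^{\otimes\ell}$ over the phase of $x_0$ removes the cross terms between different degrees in $x_0$. What remains is a sum of positive operators, one of which is $(1-s^2)^\ell(x_0x_0^\dagger)^{\otimes\ell}$. Also, $\E(xx^\dagger)^{\otimes\ell}$ is $\ell!$ times the symmetric projector. Since $\ell s^2\le1$,
\[
\Omega_0\ge(1-s^2)^\ell\,\ell!^2\,\Pi\ge e^{-2}\ell!^2\,\Pi .
\]
Let $\Delta=\omega_1-\omega_0$. For $M\ge0$, Cauchy--Schwarz gives $(\Tr M\Delta)^2\le\Tr(M\Pi)\Tr(M\Delta^2)$. For any POVM, the relative entropy between the two outcome laws is at most their $\chi^2$-divergence, which satisfies
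\begin{equation}\label{eq:chi}
\sum_M\frac{(\Tr M\Delta)^2}{\Tr M\omega_0}\le\frac{e^2\Tr\Omega_0}{\ell!^2}\,\Tr\Delta^2 .
\end{equation}

\textbf{Step 3: The information in one round.} Draw $(x,y)$ under $\theta$ and, independently, $(x',y')$ under $\theta'$. Set $\zeta_1=x^\dagger x'/\sqrt d$ and $\zeta_2=y^\dagger y'/\sqrt d$. Then
\[
\Tr(\Omega_\theta\Omega_{\theta'})=d^{2\ell}\,\E|\zeta_1\zeta_2|^{2\ell}.
\]
The pair $(\zeta_1,\zeta_2)$ is a normalized sum of independent centered terms, of at most two distributions, with all moments finite. Its moments therefore converge to those of a circular complex Gaussian pair with unit variances and correlation $\kappa_{\theta\theta'}=\Tr(\Gamma_\theta\Gamma_{\theta'})/d$.

Exactly $\ell!^2\binom\ell r^2$ permutations of two groups of $\ell$ objects move $r$ objects from each group to the other. Wick's formula thus gives
\[
\E|\zeta_1\zeta_2|^{2\ell}\to\ell!^2f(\kappa_{\theta\theta'}),\qquad
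f(\kappa)=\sum_{r=0}^\ell\binom\ell r^2\kappa^{2r}.
\]
The right side of \eqref{eq:chi} consequently tends to $e^2[f(\kappa_{11})-2f(\kappa_{01})+f(\kappa_{00})]$.

The $r$th term of this bracket is $\binom\ell r^2s^{4r}$ times
\[
[(1+\eta)^{2r}-1]^2\quad\text{if }J=I,\qquad\quad(1+\eta^2)^{2r}-1\quad\text{if }\Tr J=0 .
\]
By convexity, $(1+v)^{2r}-1\le4^rv$ for $v\in[0,1]$, so both expressions are at most $16^r\eta^2$. The term $r=0$ vanishes. Using $\ell s^2\le1$, the bracket is at most
\[
\eta^2\sum_{r\ge1}\frac{(4\ell s^2)^{2r}}{r!^2}\le e^8\eta^2\ell^2s^4 .
\]

\textbf{Step 4: Adding the rounds.} Every transcript has $\sum_j\ell_j^2\le kn$. The chain rule for relative entropy gives
\[
D(\tilde P_1\|\tilde P_0)\le e^{10}\eta^2s^4kn+o(1).
\]
By Step 1, the protocol has error at most $\delta+o(1)$ under each $\tilde P_\theta$. Data processing then gives
\[
D(\tilde P_1\|\tilde P_0)\ge(1-2\delta)\ln\frac{1-\delta}\delta-o(1)\ge c\ln(1/\delta)-o(1).
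\]
Letting $d\to\infty$ proves the lemma. \qed

\section{Proof of Theorem \ref{thm:exact}(i)}\label{app:upper}

Implied constants depend only on $p_0$. We may assume that $n$ is large, since for bounded $n$ the estimate $\hat w=0$ suffices.

\textbf{The pilot.} The difference $F-R$ is a polynomial in $w$ and $\bar w$. Its coefficients are sums of traces of products of three states and at most two factors $A$. Each such trace, like $p$ and $t$, is the mean of a known operator of norm at most one on at most three copies: a cyclic shift times factors of $A$.

Measure the real and imaginary parts of these finitely many operators on separate groups of the $m$ pairs, and average. The estimates are bounded and have $L^4$ errors $O(m^{-1/2})$. Clip the estimate of $p$ to $[p_0,1]$ to obtain $\tilde p$. Divide the estimate of $t$ by $\tilde p$ to obtain $\tilde w$, and substitute into $|F-R|/2$ to obtain $\tilde g$. These maps are Lipschitz on the bounded sets involved. So $\tilde p$, $\tilde w$ and $\tilde g$ are bounded and have $L^4$ errors $O(m^{-1/2})$.

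\textbf{Moments of $T$.} Condition on the pilot. Put
\[
e=|\tilde w-w|,\qquad\mu=\mu_1+i\mu_2=\ev T=p(w-\tilde w),\qquad G=i[T_1,T_2]=\tfrac12[T^\dagger,T].
\]
Since $1/\ell=(1+O(\gamma))/n$, Lemma \ref{lem:var} gives
\begin{equation}\label{eq:mom}
\Var T_1+\Var T_2=\frac{F+R}{2n}+O\Big(\frac{e+\gamma}n\Big),\qquad
g':=n|\ev G|=g+O(e+\gamma).
\end{equation}
Operators on disjoint systems commute and are uncorrelated. Hence $G$ is $\ell^{-4}$ times a sum of $O(\ell^3)$ bounded terms, each acting on at most three systems. Each of these overlaps $O(\ell^2)$ of the others and $O(\ell)$ terms of $T_1$. It follows that
\begin{equation}\label{eq:comm}
\|G\|=O(n^{-1}),\qquad\Var G=O(n^{-3}),\qquad\|[T_1,G]\|=O(n^{-2}).
\end{equation}

\textbf{Pointer noise and back-action.} Write $u=\tilde g+\gamma$, so that $\nu=u/(2n)$. The pointer has Kraus operators $(2\pi\nu)^{-1/4}\exp[-(\xi_1-T_1)^2/(4\nu)]$, and
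\[
\E(\xi_1-\mu_1)^2=\Var T_1+\nu .
\]
Averaged over $\xi_1$, the measurement multiplies the matrix element between eigenvalues $v,v'$ of $T_1$ by $e^{-(v-v')^2/(8\nu)}$. This is the same as conjugating by $e^{-iqT_1}$, where $q$ is a centered Gaussian of variance $1/(4\nu)=n/(2u)$. Thus
\[
\E(\xi_2-\mu_2)^2=\E_q\big\langle(e^{iqT_1}T_2e^{-iqT_1}-\mu_2)^2\big\rangle .
\]
By Taylor's formula and \eqref{eq:comm},
\[
e^{iqT_1}T_2e^{-iqT_1}=T_2+qG+E_q,\qquad\|E_q\|=O(q^2n^{-2}).
\]
Since $u\ge\gamma$, the root mean square of $\|E_q\|$ is $O(n^{-3/4})$.

Omit $E_q$ for the moment. The terms linear in $q$ average to zero, so the mean-square error of $\xi=\xi_1+i\xi_2$ about $\mu$ is
\[
\Var T_1+\Var T_2+\frac u{2n}+\frac{n\ev{G^2}}{2u}
=\Var T_1+\Var T_2+\frac1n\Big(g'+\frac{(u-g')^2}{2u}\Big)+O\Big(\frac1{n^2\gamma}\Big).
\]
Now average over the pilot. We have $\E e=O(\gamma)$ and
\[
\E\frac{(u-g')^2}u=O\Big(\frac{\gamma^2+1/m}\gamma\Big)=O(\gamma).
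\]
By \eqref{eq:mom}, the average error is $\max(F,R)/n+O(n^{-5/4})$. By Minkowski's inequality, restoring $E_q$ adds $O(n^{-3/4})$ to its square root. Therefore
\[
\E|\xi-\mu|^2\le\max(F,R)/n+O(n^{-5/4}).
\]
The same expressions bound the conditional mean-square error by $O(1/(n\gamma))$ for every pilot outcome.

\textbf{The final ratio.} We have
\[
\hat w-w=\frac{\xi-\mu}p+(\xi-\mu)\Big(\frac1{\tilde p}-\frac1p\Big)+(w-\tilde w)\Big(\frac p{\tilde p}-1\Big).
\]
By the conditional bound, the second term has $L^2$ norm $O((n\gamma m)^{-1/2})=O(n^{-3/4})$. By the $L^4$ bounds on the pilot, the third has $L^2$ norm $O(1/m)=O(n^{-3/4})$. One more use of Minkowski's inequality gives $\E|\hat w-w|^2\le H/n+O(n^{-5/4})$. \qed

\begin{thebibliography}{99}\small
\bibitem{AAV} Y. Aharonov, D. Z. Albert and L. Vaidman, Phys. Rev. Lett. 60, 1351 (1988).
\bibitem{Johansen} L. M. Johansen, Phys. Lett. A 366, 374 (2007).
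\bibitem{Vallone} G. Vallone and D. Dequal, Phys. Rev. Lett. 116, 040502 (2016).
\bibitem{Cohen} E. Cohen and E. Pollak, Phys. Rev. A 98, 042112 (2018).
\bibitem{Mannucci} M. A. Mannucci, When the weak becomes strong: effective observables via time-symmetric quantum selection, arXiv:2507.09716.
\bibitem{Vence} R. Vence-Nogueira, Quantum readout complexity for normalized linear functionals, arXiv:2610.08890.
\bibitem{Wagner} R. Wagner et al., Quantum circuits for measuring weak values, Kirkwood--Dirac quasiprobability distributions, and state spectra, arXiv:2302.00705.
\bibitem{CSZ} G. Chiribella, K. Simonov and X. Zhao, Dimension-independent weak value estimation via controlled SWAP operations, arXiv:2311.03941.
\bibitem{GB} M. Gu\c{t}\u{a} and C. Butucea, Quantum U-statistics, J. Math. Phys. 51, 102202 (2010).
\bibitem{BOW} C. B\u{a}descu, R. O'Donnell and J. Wright, Quantum state certification, STOC 2019.
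\bibitem{Huggins} W. J. Huggins et al., Phys. Rev. X 11, 041036 (2021).
\bibitem{DWC} A. Dasgupta, N. A. Warsi and P. Chatterjee, Cram\'er--Rao efficiency and concentration bounds for quantum U-statistics, arXiv:2609.08745.
\bibitem{Fanizza} M. Fanizza, M. Rosati, M. Skotiniotis, J. Calsamiglia and V. Giovannetti, Beyond the swap test: optimal estimation of quantum state overlap, arXiv:1906.10639.
\bibitem{Holevo} A. S. Holevo, \emph{Probabilistic and Statistical Aspects of Quantum Theory} (North-Holland, 1982).
\bibitem{KG} J. Kahn and M. Gu\c{t}\u{a}, Commun. Math. Phys. 289, 597 (2009).
\bibitem{YFG} K. Yamagata, A. Fujiwara and R. D. Gill, Ann. Statist. 41, 2197 (2013).
\bibitem{Vaidman} L. Vaidman et al., Phys. Rev. A 96, 032114 (2017).
\bibitem{NZ} A. Nayak and X. Zhou, Optimal low-rank quantum state tomography with bounded-sample joint measurements, arXiv:2609.10514.
\bibitem{AK} E. Arthurs and J. L. Kelly, Bell Syst. Tech. J. 44, 725 (1965).
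\bibitem{YL} H. P. Yuen and M. Lax, IEEE Trans. Inf. Theory 19, 740 (1973).
\bibitem{GL} R. D. Gill and B. Y. Levit, Bernoulli 1, 59 (1995).
\bibitem{GP} N. Gisin and S. Popescu, Phys. Rev. Lett. 83, 432 (1999).
\bibitem{CI} N. J. Cerf and S. Iblisdir, Phys. Rev. A 64, 032307 (2001).
\bibitem{CCHL} S. Chen, J. Cotler, H.-Y. Huang and J. Li, Exponential separations between learning with and without quantum memory, FOCS 2021.
\bibitem{CGY} S. Chen, W. Gong and Q. Ye, Optimal tradeoffs for estimating Pauli observables, FOCS 2024.
\bibitem{BBEM} B. Beauzamy, E. Bombieri, P. Enflo and H. L. Montgomery, Products of polynomials in many variables, J. Number Theory 36, 219 (1990).
\end{thebibliography}

\end{document}
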